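# A short proof of the a priori estimates for Donaldson's equation on compact Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Y. Li's a priori estimates for Donaldson's equation on a compact Hermitian manifold. The second order estimate comes from restricting one quadratic inequality to a complex line. The uniform estimate then follows from the Euclidean mean value inequality. The only further results quoted are the linear weak Harnack inequality and the Schauder estimates, and these are used only for the higher derivatives. The same proof works under the weaker cone condition.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$. Let $\omega$ and $\chi$ be Hermitian metrics on $X$, let $F$ be a smooth real function, and put $f=ne^F$. Donaldson's equation [D] is

$$\omega\wedge\chi_\varphi^{\,n-1}=e^F\chi_\varphi^{\,n},\qquad \chi_\varphi=\chi+\sqrt{-1}\,\partial\bar\partial\varphi>0 .$$

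Equivalently, $\operatorname{tr}_{\chi_\varphi}\omega=f$. Since constants can be added to $\varphi$, we normalize $\sup_X\varphi=0$. A constant is *uniform* if it depends only on $X,\omega,\chi,F$.

**Theorem** (Li [Li, Theorem 1.1]). *Suppose that $\chi>\frac{n-1}{f}\,\omega$. There are uniform constants $A,C,C_k$ such that every smooth solution satisfies*

1. $\operatorname{tr}_\omega\chi_\varphi\le C\,e^{A(\varphi-\inf_X\varphi)}$;
2. $\|\varphi\|_{C^0}\le C$;
3. $\|\varphi\|_{C^k}\le C_k$ *for every $k$.*

We use the hypothesis only through the following consequence, which is immediate by compactness. There is a uniform $\delta>0$ such that

$$\sum_{a=2}^n\frac1{\chi(e_a,\bar e_a)}\le f-\delta\quad\text{for every $\omega$-unitary frame $e_1,\dots,e_n$ at every point.}\tag{H}$$

Condition (H) also follows from the weaker cone condition of Song and Weinkove [SW]; see Section 6.

### Previous proofs

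Li proves (1) by differentiating the equation twice in Guan–Li coordinates and estimating the resulting third order terms one group at a time. For (2) and (3) he refers to Tosatti and Weinkove [TW]. Following Weinkove [W], they deduce (2) from (1) by Moser iteration. They obtain (3) from Trudinger's version [Tr] of the Evans–Krylov argument [E, K2].

Sun [Su] proved the theorem under the cone condition, and for all inverse Hessian equations. Székelyhidi [Sz] treated a much larger class of equations. He proves (2) by the Alexandrov–Bakelman–Pucci (ABP) method of Błocki, and bounds $\chi_\varphi$ by a Hou–Ma–Wu type estimate, a blow-up argument and a Liouville theorem. Guo and Song [GS] recently replaced the blow-up by a stability argument that uses an auxiliary Monge–Ampère equation. Chen's notes [Ch] describe the Moser and ABP routes in the Kähler case.

### What is new

The statement is known, and the contribution is the proof. The table compares it with the shortest argument I know for each part.

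| Part | Shortest earlier argument | This paper |
|---|---|---|
| (1) | [Su]: commutation formulas for the Chern connection, the twice differentiated equation, a square completed with torsion terms, the Phong–Sturm test function, a lemma of Fang–Lai–Ma, and two cases | The second derivative test for one explicit function of one complex variable, then the maximum principle |
| (2) | [Sz]: an integral bound, the ABP principle, and a comparison of real and complex Hessian determinants on the contact set | The mean value inequality, applied to two functions |
| (3) | [TW, Su]: the twice differentiated equation, concavity, a rank-one decomposition lemma for matrices, weak Harnack, and Schauder | The inequalities already proved for (1), a finite net of directions, weak Harnack, and Schauder |

To my knowledge, two steps are new.

* **The proof of the Lemma in Section 3.** We differentiate an inequality that is *linear* in $\chi_\varphi$, instead of the equation. The usual quadratic expressions in the full third derivative tensor never arise, and no connection, curvature or torsion is computed. All the non-Kähler error terms are absorbed at once, because $Cs-s^2$ is bounded above.
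* **The deduction of (2) from (1).** Estimate (1) bounds the Laplacian of $e^{-A(\varphi-\inf\varphi)}$ from below, so the mean value inequality replaces Moser iteration.

The other ingredients are borrowed. Writing a concave equation as an extremum of linear ones is the Bellman viewpoint; see Krylov [K1]. Maximizing over directions goes back to Pogorelov, and the weight $e^{-A\varphi}$ to Aubin and Yau. The completion of squares in (3.2) is that of [SW]; see also [Ch, Liu]. The $L^1$ bound in Section 4 is standard; compare [Sz]. Section 5 is a condensed form of the classical Evans–Krylov argument, included so that no nonlinear theorem has to be quoted.

## 2. The basic inequality

Write $g$ and $G$ for the Hermitian forms of $\omega$ and $\chi_\varphi$. The symbols $C$ and $O(\cdot)$ denote uniform bounds. All derivatives are ordinary partial derivatives.

Fix finitely many holomorphic charts, each defined near the closed ball $\bar B_3\subset\mathbb C^n$, whose unit balls $U_j$ cover $X$. In each chart fix a smooth $g$-unitary coframe $\theta^1,\dots,\theta^n$ of $(1,0)$-forms.

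Given a point $p\in\bar B_3$, make an affine change of coordinates and a constant unitary change of coframe so that $p=0$ and, at $p$,

$$\theta^a=dz^a,\qquad g_{a\bar b}=\delta_{ab},\qquad G_{a\bar b}=\mu_a^{-1}\delta_{ab},\qquad 0<\mu_1\le\dots\le\mu_n .$$

We call these choices *adapted at $p$*. The changes and their inverses are uniformly bounded, so the derivatives of $g,\chi,f,\theta^a$ remain $O(1)$.

The equation says that $\sum_a\mu_a=f(p)$. In particular $\mu_a=O(1)$. Hence the elliptic operator

$$L=G^{i\bar l}g_{k\bar l}G^{k\bar j}\,\partial_i\partial_{\bar j},\qquad Lh(p)=\sum_a\mu_a^2\,h_{a\bar a},$$

has uniformly bounded coefficients.

At every point of the chart, $\sum_a|\theta^a|_G^2=\operatorname{tr}_Gg=f$. Since $2\operatorname{Re}\theta(V)\le|V|_G^2+|\theta|_G^2$, any $(1,0)$-vectors $V_1,\dots,V_n$ at that point satisfy

$$\boxed{\ \sum_a G(V_a,\bar V_a)-2\operatorname{Re}\sum_a\theta^a(V_a)+f\ \ge\ 0.\ }\tag{$*$}$$

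*Equality holds at $p$ for $V_a=\mu_a\partial_a$*, because the left side is then $\sum\mu_a-2\sum\mu_a+f=0$.

## 3. The second order estimate

Fix a uniform $K$ with $Kg\ge\chi+g$, and put

$$W_{i\bar j}=\varphi_{i\bar j}+Kg_{i\bar j}.$$

Then $W-G$ is a fixed smooth form, and $G+g\le W\le G+Kg$.

**Lemma.** *Let $\xi$ be a constant $(1,0)$-vector field in a chart, with $|\xi|_g=1$ at $p$, and let $w=W(\xi,\bar\xi)$. Then at $p$*

$$Lw\ \ge\ w\,L\log w\ \ge\ -C .$$

*Proof.* Use coordinates adapted at $p$. The first inequality follows from

$$w\,L\log w=Lw-\frac1w\sum_a\mu_a^2|w_a|^2 .$$

For the second, fix $c\in\mathbb C^n$. For small $t\in\mathbb C$, let $\Phi(t)$ be the left side of $(*)$ at the point $z=t\xi$, with

$$V_a=\mu_a\partial_a+t\,c_a\,\xi .$$

Here the $\mu_a$ are the constants determined at $p$. Then $\Phi\ge0$ and $\Phi(0)=0$, so $\Phi_{t\bar t}(0)\ge0$.

Writing an index $\xi$ for contraction with $\xi$, we have

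$$G(V_a,\bar V_a)=\mu_a^2\,G_{a\bar a}+2\mu_a\operatorname{Re}\big(\bar t\,\bar c_a\,G_{a\bar\xi}\big)+|t|^2|c_a|^2\,G_{\xi\bar\xi}.$$

The terms of $\Phi$ involving $\theta^a$ and $f$ contribute $O(1+|c|)$ to $\Phi_{t\bar t}(0)$. Therefore, at $p$,

$$0\le\sum_a\Big(\mu_a^2\,\partial_\xi\partial_{\bar\xi}G_{a\bar a}+2\mu_a\operatorname{Re}\big(\bar c_a\,\partial_\xi G_{a\bar\xi}\big)\Big)+|c|^2G_{\xi\bar\xi}+C(1+|c|).$$

Partial derivatives of $\varphi$ commute, and $G\le W-g$. So at $p$,

$$\partial_\xi\partial_{\bar\xi}G_{a\bar a}=w_{a\bar a}+O(1),\qquad \partial_\xi G_{a\bar\xi}=w_a+O(1),\qquad G_{\xi\bar\xi}\le w-1 .$$

Substituting, we obtain

$$0\le Lw+2\operatorname{Re}\sum_a\mu_a\bar c_aw_a+w|c|^2+\Big[C(1+|c|)-|c|^2\Big],$$

with $C$ independent of $c$. The bracket is bounded above by a uniform constant, whatever $c$ is. Now choose $c_a=-\mu_aw_a/w$. The terms before the bracket then add up to $w\,L\log w$. ∎

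**Proof of (1).** Let $A>0$. Suppose that $e^{-A\varphi}\,W(\xi,\bar\xi)$ attains its maximum over the $g$-unit sphere bundle of $T^{1,0}X$ at $(p,\xi)$. Extend $\xi$ as a constant vector field in coordinates adapted at $p$. Then the function

$$\log w-\log g_{\xi\bar\xi}-A\varphi$$

has a local maximum at $p$. Apply $L$ to it. Since $w(p)\ge1$ and $L\log g_{\xi\bar\xi}=O(1)$, the Lemma gives

$$-L\varphi(p)\le C'/A,\tag{3.1}$$

where $C'>0$ is uniform and independent of $A$.

On the other hand, at $p$ we have $\varphi_{a\bar a}=\mu_a^{-1}-\chi_{a\bar a}$ and $\mu_a^2\chi_{a\bar a}\ge2\mu_a-1/\chi_{a\bar a}$. By (H),

$$-L\varphi=\sum_a\mu_a^2\chi_{a\bar a}-f\ \ge\ \sum_{a\ge2}\Big(2\mu_a-\frac1{\chi_{a\bar a}}\Big)-f\ \ge\ 2(f-\mu_1)-(f-\delta)-f=\delta-2\mu_1 .\tag{3.2}$$

Take $A=2C'/\delta$. Then (3.1) and (3.2) give $\mu_1\ge\delta/4$. Thus $G\le(4/\delta)g$ at $p$, and $w(p)\le K+4/\delta$. By the choice of $(p,\xi)$, everywhere on $X$,

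$$G\le W\le(K+4/\delta)\,e^{A(\varphi-\varphi(p))}g\le(K+4/\delta)\,e^{A(\varphi-\inf\varphi)}g .$$

Taking the trace proves (1). ∎

## 4. The uniform estimate

Let $\Delta$ be the Euclidean Laplacian of one of the fixed charts. If $\Delta h\le C$, then $h-C|z-x|^2$ is superharmonic. Hence the average of $h$ over a ball in the chart satisfies

$$\operatorname{avg}_{B(x,r)}h\le h(x)+Cr^2 .\tag{4.1}$$

**Proof of (2).** Put $v=-\varphi\ge0$ and $u=\varphi-\inf\varphi\ge0$. We must bound the constant $M=u+v=\|\varphi\|_{C^0}$.

First, $G>0$ gives $\Delta v\le C$. For $x\in U_j$ we have $U_j\subset B(x,2)\subset B_3$, so (4.1) yields

$$\int_{U_j}v\le C\big(1+\inf_{U_j}v\big).$$

If $U_k$ meets $U_j$, then $\inf_{U_k}v\le C\int_{U_j}v$. Start from a ball in which $v$ has a zero and pass from ball to ball. Since $X$ is connected, we get $\int_Xv\,\omega^n\le C$.

Second, (1) gives $\Delta u\le Ce^{Au}$, and so

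$$\Delta\big(-e^{-Au}\big)\le Ae^{-Au}\Delta u\le C .$$

Apply (4.1) to $-e^{-Au}$ at a point where $u=0$. We obtain a ball $B$ of uniform radius with $\operatorname{avg}_Be^{-Au}\ge\frac12$.

Finally, $Me^{-Au}=ve^{-Au}+ue^{-Au}\le v+1/A$. Averaging over $B$ gives

$$M/2\le\operatorname{avg}_Bv+1/A\le C.\qquad∎$$

## 5. Higher derivatives

We use two linear results. Let $P=a^{ij}\partial_i\partial_j$ be a real, uniformly elliptic operator on a Euclidean domain, and let $h$ be smooth.

* **Weak Harnack inequality** (Krylov–Safonov; [GT, Theorem 9.22]). If $h\ge0$ and $Ph\le b$ on $B(x,2r)$, where $b\ge0$ is a constant, then
$$\big(\operatorname{avg}_{B(x,r)}h^\sigma\big)^{1/\sigma}\le C\big(\inf_{B(x,r)}h+br^2\big).$$
Here $\sigma>0$ and $C$ depend only on the dimension and the ellipticity constants.
* **Schauder estimates** ([GT, Chapter 6]). If the coefficients are bounded in $C^{k,\alpha}(B_2)$, with $k\ge0$ and $0<\alpha<1$, then
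$$\|h\|_{C^{k+2,\alpha}(B_1)}\le C\big(\|Ph\|_{C^{k,\alpha}(B_2)}+\|h\|_{C^0(B_2)}\big).$$
Here $C$ depends also on $k$, $\alpha$ and that bound.

**Proof of (3).** By (1), (2) and $\mu_a\le f$, we have $C^{-1}\le\mu_a\le C$. So $L$ is uniformly elliptic and $W$ is bounded. We work in a fixed chart, with Euclidean lengths and the operator norm on matrices.

*Step 1: finitely many directions control $W$.* Let $x,y\in B_3$ and $E=W(x)-W(y)$. Apply $(*)$ at $x$, with the coframe and the constant vectors $V_a$ that give equality at $y$, and subtract that equality. Since $f$, $\theta^a$ and $W-G$ are uniformly Lipschitz,

$$\sum_aE(V_a,\bar V_a)\ge-C|x-y| .$$

Let $\epsilon_i$ be the eigenvalues of $E$, with orthonormal eigenvectors $\eta_i$. The left side equals $\sum_ib_i\epsilon_i$, where $b_i=\sum_a|\langle V_a,\eta_i\rangle|^2\in[C^{-1},C]$. Hence, for a uniform $\Lambda\ge1$,

$$\|E\|\le\Lambda\big(\epsilon_{\max}^++|x-y|\big),\qquad\text{where } s^+=\max(s,0).$$

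Choose unit vectors $\xi_1,\dots,\xi_N$ such that every unit vector is within $1/(4\Lambda)$ of one of them. Then $\epsilon_{\max}\le\max_kE(\xi_k,\bar\xi_k)+\|E\|/(2\Lambda)$. With $w_k=W(\xi_k,\bar\xi_k)$, it follows that

$$\|W(x)-W(y)\|\le2\Lambda\Big(\max_k\big(w_k(x)-w_k(y)\big)^++|x-y|\Big).\tag{5.1}$$

The Lemma, after a bounded rescaling of $\xi_k$ at each point, gives $Lw_k\ge-C$.

*Step 2: Hölder continuity of $W$.* Fix $x_0\in B_2$. For $0<r\le1$ put

$$s_k(r)=\sup_{B(x_0,r)}w_k,\qquad m(r)=\sum_k\big(s_k(r)-w_k(x_0)\big),\qquad D(r)=\operatorname{diam}W\big(B(x_0,r)\big).$$

Clearly $0\le m(r)\le ND(r)$.

Let $r\le\frac12$. The functions $h_k=s_k(2r)-w_k$ are nonnegative on $B(x_0,2r)$ and satisfy

$$Lh_k\le C,\qquad \inf_{B(x_0,r)}h_k=s_k(2r)-s_k(r)\le m(2r)-m(r).$$

Choose $y\in B(x_0,r)$ at which $\sum_kh_k^\sigma$ is at most its average over this ball. By the weak Harnack inequality,

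$$h_k(y)\le C\big(m(2r)-m(r)+r^2\big)\quad\text{for all }k .$$

For every $x\in B(x_0,2r)$ we have $w_k(x)-w_k(y)\le h_k(y)$. So (5.1) gives, with a uniform $\Gamma\ge4$,

$$m(2r)\le ND(2r)\le\Gamma\big(m(2r)-m(r)+r\big).\tag{5.2}$$

Define $\alpha\in(0,1)$ by $2^{-\alpha}=1-1/\Gamma\ge\frac34$. Then (5.2) implies

$$m(r)+2r\le2^{-\alpha}\big(m(2r)+4r\big).$$

Since $m$ is nondecreasing and $m(1)\le C$, iteration gives $m(r)\le Cr^\alpha$. By (5.2) again, $D(r)\le Cr^\alpha$. Thus the functions $\varphi_{i\bar j}$ are uniformly bounded in $C^\alpha(B_2)$.

*Step 3: bootstrap.* The Schauder estimate for $\Delta$, together with (2), now bounds $\varphi$ in $C^{2,\alpha}(X)$. Differentiate $G^{i\bar j}g_{i\bar j}=f$ in a real coordinate direction $\partial$. This expresses $L(\partial\varphi)$ as a polynomial in the entries of $G^{-1}$ with fixed smooth coefficients. So a $C^{k,\alpha}$ bound on $\varphi$, with $k\ge2$, bounds both $L(\partial\varphi)$ and the coefficients of $L$ in $C^{k-2,\alpha}$. The Schauder estimate then bounds $\varphi$ in $C^{k+1,\alpha}(X)$. Induction on $k$ proves (3). ∎

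## 6. The cone condition

For $n\ge2$, the cone condition of [SW, Su] is

$$f\chi^{n-1}-(n-1)\,\omega\wedge\chi^{n-2}>0 .$$

Restrict it to the span of $e_2,\dots,e_n$, where $e_1,\dots,e_n$ is an $\omega$-unitary frame. It then says that $\operatorname{tr}S^{-1}<f$, where $S=(\chi(e_a,\bar e_b))_{a,b\ge2}$. Every positive definite matrix satisfies $1/S_{aa}\le(S^{-1})_{aa}$, so (H) follows by compactness.

The proof above therefore gives (1)–(3) under the cone condition. If that condition holds instead for some metric $\chi_{\underline\varphi}>0$, apply the result to $\chi_{\underline\varphi}$ and $\varphi-\underline\varphi$, renormalized by a constant. The constants then depend also on $\underline\varphi$. This recovers Sun's estimates [Su, Theorem 1.1] in the case of Donaldson's equation.
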